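\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
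\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\sEnd}{\mathcal{E}\mathit{nd}}

\begin{document}

\title{Varieties Whose Tangent Sheaves Dominate an Ample Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal complex projective variety $X$ carries an ample coherent sheaf $\cE$
with $\sHom(\cE,\cT_X)$ pseudoeffective if and only if it is a cone or a
smooth quadric.

This proves Shao's conjecture on pseudoeffective thresholds of tangent bundles.
It also extends the characterisations of projective spaces and quadrics by
Andreatta--Wi\'sniewski, Liu, Araujo--Druel--Kov\'acs, Druel--Paris and Ghosh
to varieties with arbitrary normal singularities.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is the following characterisation of cones and quadrics.

\begin{mainthm}
For a normal complex projective variety $X$ of positive dimension, the
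following are equivalent.
\begin{enumerate}
\item $X$ is a cone or a smooth quadric.
\item For some ample coherent sheaf $\cE$ and some $m\geq1$ there is a
non-zero homomorphism $\cE^{\otimes m}\to(\cT_X^{\otimes m})^{**}$.
\item For some ample coherent sheaf $\cE$, the sheaf $\sHom(\cE,\cT_X)$ is
pseudoeffective.
\end{enumerate}
\end{mainthm}

By a \emph{cone} we mean a variety
\[
\Proj R(Y,A)[t],\qquad R(Y,A)=\bigoplus_{j\geq0}H^0(Y,A^{j}),\qquad \deg t=1,
\]
where $A$ is an ample line bundle on a normal projective variety $Y$, possibly
a point. Projective spaces and singular normal quadrics are cones. The model
for the theorem is Wahl's result, which is the case of a line bundle and $m=1$.

\begin{thm*}[\cite{Wah83}]
If the tangent sheaf of a normal complex projective variety $X$ contains an
ample line bundle, then $X$ is a cone. If $X$ is also smooth, it is a
projective space.
\end{thm*}

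For smooth $X$ much is known. After Mori's theorem on ample tangent bundles
\cite{Mor79}, Andreatta and Wi\'sniewski \cite{AW01} proved that an ample
locally free subsheaf of $\cT_X$ forces $X\simeq\PP^n$, and Liu \cite{Liu19}
removed the local freeness. Quadrics appear once powers of $\cT_X$ are allowed.
Araujo, Druel and Kov\'acs \cite{ADK08} treated sections of
$\bigwedge^m\cT_X\otimes L^{-m}$ for an ample line bundle $L$, and Druel and
Paris \cite{DP13} treated tensor powers. Recently Ghosh \cite{Gho26} settled
Kov\'acs' conjecture on inclusions $\bigwedge^m\cE\subset\bigwedge^m\cT_X$ for
ample vector bundles $\cE$, and Ghosh and Kov\'acs \cite{GK26} extended this to
all Schur functors. These two papers also determine $\cE$, which we do only for
line bundles. Shao \cite[Conjecture 1.2]{Sha20} conjectured that the mere
pseudoeffectivity of $\cT_X\otimes L^{-1}$ characterises projective spaces and
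quadrics, and proved it for Picard number one.

For singular $X$, Sieder \cite{Sie17} showed that $X\simeq\PP^n$ if $\cT_X$
itself is ample. The closest earlier work is H\"oring's \cite{Hor14}. If (2)
holds for a line bundle, he proves that $X$ is a quadric or the birational
image of a projective bundle. He obtains a cone when there is a foliation
$\cF\subsetneq\cT_X$ of rank $r$ with $\det\cF\sim_\QQ rL$. The Main Theorem
gives the exact list, for ample sheaves of any rank. Two consequences are the
following.

\begin{corA}
Let $L$ be an ample line bundle on a normal complex projective variety $X$ of
positive dimension. Then $\cT_X\otimes L^{-1}$ is pseudoeffective if and only
if $(X,L)$ is a cone or a smooth quadric, polarised by $\cO(1)$. In particular
Shao's conjecture holds: the smooth examples are $(\PP^n,\cO(1))$ and
$(Q^n,\cO(1))$, where $(Q^1,\cO(1))=(\PP^1,\cO(2))$.
\end{corA}

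\begin{corB}
The tangent sheaf of a normal complex projective variety contains a non-zero
ample coherent subsheaf if and only if the variety is a cone.
\end{corB}

\subsubsection*{Outline of the proof}

For a movable curve class $\alpha$ we compare the maximal destabilising
subsheaf $\cF\subset\cT_X$, of rank $r$, with a quotient $\cQ$ of $\cE$ of
minimal slope. With $D=c_1(\cQ)/\operatorname{rk}\cQ$, the hypothesis gives
$(K_\cF+rD)\cdot\alpha\leq0$. As in \cite{Hor14}, $\cF$ has algebraic leaves,
and $K+rD$ is not big on a resolution of a general leaf.

Since $D$ is only a $\QQ$-divisor, adjunction theory does not identify the
leaves. We use instead a sharp form of bend-and-break, which produces a free
rational curve $C$ with $D\cdot C<2$ and $(K+rD)\cdot C\leq0$
(Proposition~\ref{prop:bb}). If $\cF=\cT_X$, this leads to the conclusion
directly (Proposition~\ref{prop:quadric}). Otherwise the theorem of Cho,
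Miyaoka and Shepherd-Barron shows that the leaves are projective spaces.

Finally we let $\alpha$ vary. If the leaves have a common point, then $X$ is a
cone (Lemma~\ref{lem:vertex}). If $X$ is neither a cone nor a quadric, then
$\cF$ turns out to be independent of $\alpha$, and an estimate on ruled
surfaces yields a class $\alpha$ that violates the hypothesis
(Proposition~\ref{prop:sign}).

\section{Preliminaries}\label{sec:prelim}

Varieties are irreducible and, except in the proof of
Proposition~\ref{prop:bb}, defined over $\CC$. Throughout, $X$ is a normal
projective variety of dimension $n$, $\cT_X=\Omega_X^*$, and $H$ is a very
ample divisor on $X$. Pull-backs of divisors are often denoted by the same
letter. Projective bundles parametrise quotients.

\begin{defn}[ample and pseudoeffective sheaves]
A coherent sheaf $\cE$ is \emph{ample} if $\cO(1)$ is ample on $\PP(\cE)$.
Following \cite{HP19}, a reflexive sheaf $\cG$ is \emph{pseudoeffective} if for
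every $c>0$ there are positive integers $i,j$ with $i>cj$ and
$H^0(X,(S^i\cG)^{**}(jH))\neq0$. For a vector bundle this says that $\cO(1)$ is
pseudoeffective on $\PP(\cG)$.
\end{defn}

By \cite{BDPP13}, a divisor on a projective manifold is pseudoeffective if and
only if it has non-negative degree on every covering family of curves. We use
this without further mention.

\begin{defn}[movable classes]
Let $\pi\colon\hat X\to X$ be a resolution. A \emph{movable class on $X$} is a
class $\alpha\in N_1(\hat X)_{\mathbb R}$ that is non-negative on effective
divisors and zero on $\pi$-exceptional divisors. It is \emph{interior} if it
lies in the relative interior of the cone of these classes.
\end{defn}

This cone does not depend on $\pi$, contains $H^{n-1}$, and pairs with Weil
divisors on $X$. If $\alpha$ is interior, then $\alpha-tH^{n-1}$ is movable for
small $t>0$. Hence
\begin{equation}\label{eq:interior}
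N\text{ pseudoeffective on }\hat X,\quad N\cdot H^{n-1}>0
\quad\Longrightarrow\quad N\cdot\alpha>0 .
\end{equation}
We write $\mu_\alpha$ for the slope, $\mu^{\max}_\alpha$ for the largest slope
of a subsheaf and $\mu^{\min}_\alpha$ for the smallest slope of a quotient,
always ignoring torsion. By \cite{GKP16}, applied on $\hat X$, these values are
attained, maximal destabilising subsheaves exist, and $\mu^{\max}_\alpha$ and
$\mu^{\min}_\alpha$ are additive in tensor products. For a foliation $\cF$ we
put $K_\cF=-c_1(\cF)$.

\begin{thm}[{\cite[Theorems 1.1, 1.4 and 3.4]{CP19}}]\label{thm:CP}
Let $V$ be a projective manifold.
\begin{enumerate}
\item If $\mu_\alpha^{\max}(\cT_V)>0$ for a movable class $\alpha$, then the
maximal destabilising subsheaf of $\cT_V$ is a foliation with algebraic leaves,
and the closure of a general leaf is rationally connected.
\item Let $\cF$ be the foliation given by a fibration of $V$, and let
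$(V,\Delta)$ be a klt pair. If $K_V+\Delta$ is pseudoeffective on a very
general fibre, then $K_\cF+\Delta$ is pseudoeffective.
\end{enumerate}
\end{thm}

For the second statement see also \cite[Section 4]{Dru17}.

\begin{thm}[{\cite[Theorem 0.1]{CMSB02}}]\label{thm:CMSB}
Let $Z$ be a normal projective variety with a closed, irreducible and maximal
family of rational curves. If all members are irreducible and reduced, and two
general points of $Z$ lie on a member, then $Z$ is a projective space.
\end{thm}

The members are then the lines, since rational curves of higher degree
degenerate. As in \cite{Sie17}, we shall reach this theorem by pulling an ample
sheaf back to curves on a resolution. We fix the notation for this.

\begin{defn}[slope divisor, short curve]
Let $\cQ$ be an ample sheaf of rank $q>0$ on $X$, and let $X_\cQ$ be the open
set where it is locally free. For a morphism $g\colon V\to X$ from a normal
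variety whose image meets $X_\cQ$, put
\[
\cQ_V=g^*\cQ/\mathrm{torsion},\qquad D_V=\tfrac1q\,c_1(\cQ_V).
\]
A resolution $\hat X$ is \emph{adapted} if $\cQ_{\hat X}$ is locally free, and
we then write $D=D_{\hat X}$. A rational curve on $X$ or $\hat X$ is
\emph{short} if its normalisation $\tilde C\to X$ is non-constant, meets
$X_\cQ$ and satisfies $\deg D_{\tilde C}<2$.
\end{defn}

Let $X'$ be the normalised closure of $X_\cQ$ in the Grassmannian of rank $q$
quotients of $\cQ$. Then $\cQ_{X'}$ is locally free, and the adapted
resolutions are those that factor through $X'$. Choose a rational $\eps>0$ such
that $\cO(1)-\eps H$ is ample on $\PP(\cQ)$. The same $\eps$ works for all
quotients of $\cQ$.

\begin{lem}\label{lem:ample}
With this notation the following hold.
\begin{enumerate}
\item Let $\nu\colon\Gamma\to X$ be a morphism from a smooth projective curve.
Every non-zero locally free quotient of $\nu^*\cQ$ has slope at least
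$\eps\deg\nu^*H$. If $\Gamma=\PP^1$ maps with degree $k$ onto a curve, the
slope is at least $k$.
\item $D_{X'}-\eps H$ is nef and $D_{X'}$ is ample. In particular $D$ is nef
and big.
\item Let $V'\to V\to X$ be morphisms for which $D_{V'}$ is defined, with $V$
smooth. Then $D_V|_{V'}-D_{V'}$ is represented by an effective $\QQ$-divisor
lying over the locus where $\cQ_V$ is not locally free.
\item Every limit of short curves in the Chow variety of $X$ is irreducible and
reduced.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a quotient stays nef after twisting by $-\eps H$, which gives the
first bound. If $\Gamma=\PP^1$ and $k=1$, all summands of
$\nu^*\cQ/\mathrm{torsion}$ therefore have degree at least one. For general $k$
we factor $\nu$ through the normalisation of its image. This argument works in
any characteristic.

(2) The first claim follows from (1). Since $D_{X'}$ is ample over $X$, the
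divisor $tD_{X'}+(1-t)\eps H$ is ample for small $t>0$. Now add the nef divisor
$(1-t)(D_{X'}-\eps H)$.

(3) The map $\bigwedge^q\cQ_V\to\det\cQ_V$ induces a map
$\det\cQ_{V'}\to(\det\cQ_V)|_{V'}$. It is an isomorphism over the locus where
$\cQ_V$ is locally free.

(4) The limit is the image of a fibre of a smooth fibred surface $S$, whose
general fibre is the normalisation of a short curve. After blowing up,
$\cQ_S$ is locally free. The fibre has rational components and $D_S$-degree
less than two. By (1), only one component is not contracted in $X$, and it has
multiplicity one and maps birationally.
\end{proof}

\section{Projective varieties whose tangent sheaves dominate an ample sheaf}

The Main Theorem will follow from a numerical statement.

\begin{thm}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n\geq1$ and $\cE$ an ample
sheaf of positive rank. If
\[
\mu_\alpha^{\min}(\cE)\leq\mu_\alpha^{\max}(\cT_X)
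\]
for every interior movable class $\alpha$, then $X$ is a cone or a smooth
quadric.
\end{thm}

We prepare the proof in three subsections.

\subsection{Short rational curves}

The next proposition refines the bend-and-break of Miyaoka and Mori
\cite{MM86}. The idea of breaking off a rational curve at each of many marked
points is due to Jovinelly, Lehmann and Riedl \cite{JLR25}. See \cite{JLR26}
for their related results on varieties with large Fujita invariant. Here we
break repeatedly at the same point and record where that point can be mapped.

\begin{prop}\label{prop:bb}
Let $Z$ be a normal projective variety of dimension $r\geq2$ with an ample
sheaf $\cQ$ of rank $q>0$, and let $\pi\colon\hat Z\to Z$ be an adapted
resolution. Let $\eta\in\{0,1/q\}$ and suppose that
\[
(K_{\hat Z}+rD)\cdot C\geq\eta
\]
for every free short curve $C\subset\hat Z$. Then $K_{\hat Z}+rD$ is
pseudoeffective, and it is big if $\eta>0$.
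\end{prop}

\begin{proof}
As $D$ is big, there is a dense open set $Z^\circ\subset Z_\cQ$, over which
$\pi$ is an isomorphism, such that the short curves on $\hat Z$ meeting
$Z^\circ$ form a bounded family. Shrinking $Z^\circ$, we may assume that they
are all free. For $y\in Z^\circ$ and $1\leq\lambda<2$, let
$\Lambda(y,\lambda)\subset Z$ be the closure of the union of the images of
those curves that pass through $y$ and have $D$-degree at most $\lambda$. The
deformations of a free curve $C$ through $y$ sweep out a set of dimension at
most $-K_{\hat Z}\cdot C-1$. Hence
\begin{equation}\label{eq:locus}
\begin{gathered}
\text{every component of }\Lambda(y,\lambda)\text{ contains }y\\
\text{and has dimension at most }r\lambda-1-\eta .
\end{gathered}
\end{equation}
Put $c=(q+5)(r+1)$. It suffices to prove
\begin{equation}\label{eq:goal}
-(1+\eta/c)\,K_{\hat Z}\cdot C_0\leq rD\cdot C_0
\end{equation}
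for every curve $C_0\subset\hat Z$ meeting $Z^\circ$. We spread out all data
and pass to a general reduction, over an algebraically closed field of positive
characteristic. Statement \eqref{eq:locus} is preserved, because it concerns a
bounded family, and so is the ampleness of $\cQ$. Thus $D$ is still nef, and has
degree at least one on every rational curve not contracted by $\pi$.

Call an irreducible closed set $S\subset Z$ \emph{good} if it meets $Z^\circ$,
and \emph{bad} otherwise. Put $s(S)=\dim S$ if $S$ is good and $s(S)=\dim S+1$
if it is bad. Then $0\leq s(S)\leq r$, and $S'\subset S$ implies
$s(S')\leq s(S)$.

Fix an embedding $Z\subset\PP^N$ and a smooth projective curve $\Gamma$. By a
\emph{family} we mean a variety $W$ with a morphism
$\phi\colon\Gamma\times W\to\hat Z$ such that $\cL=(\pi\phi_w)^*\cO(1)$ is
independent of $w$ and $w\mapsto\pi\phi_w$ has finite fibres. Put
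$d(W)=\deg\phi_w^*D\in\frac1q\mathbb Z_{\geq0}$. For $x\in\Gamma$ let $S_x$ be
the closure of $\pi\phi(\{x\}\times W)$, and put $s_x=s(S_x)$. For a second
family $W'$ we write $S'_x$ and $s'_x$.

\smallskip
\emph{Step 1: breaking at a point.} Let $I\subset\Gamma$ be finite, let
$p\in I$, and suppose $\dim W>\dim S_p$. We construct a family $W'$, an integer
$j\geq0$ and numbers $\lambda_x\geq0$ for $x\in I$, with $\lambda_p\geq1$, such
that:
\begin{itemize}
\item[(a)] $\dim W'\geq\dim W-\dim S_p-1-j$ and
$d(W')\leq d(W)-j-\sum_{x\in I}\lambda_x$;
\item[(b)] $S'_x\subset S_x$ if $\lambda_x<1$;
\item[(c)] $s'_x\leq r\lambda_x-1-\eta$ if $\lambda_x\geq1$, $S_x$ is good, and
either $x=p$ or $S_x$ is a point.
\end{itemize}

Let $W_1\subset W$ be a component of the locus where $p$ is mapped to a fixed
general point $y\in S_p$. Then $\dim W_1\geq\dim W-\dim S_p>0$. The maps
$\pi\phi_w$ are given by $(N+1)$-tuples of sections of $\cL$, so $W_1$ maps
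with finite fibres to the projective space of such tuples. Let $\overline W$ be
the normalisation of the closure of the image in the function field of $W_1$.
On $\overline W$ the value of the tuple at $p$ is a multiple of a fixed vector
representing $y$. So the tuples that vanish at $p$ form a hyperplane section.
Let $W_2$ be a sufficiently small open subset of one of its components. The
rational map $\phi$ on the normal variety $\Gamma\times\overline W$ restricts
to a morphism $\phi'\colon\Gamma\times W_2\to\hat Z$.

Take $w\in W_2$ and a germ $T\subset\overline W$ of a general smooth curve
through $w$. Resolve $\Gamma\times T\dashrightarrow\hat Z$ by blowing up
points. The fibre over $w$ consists of $\Gamma$, mapped by $\phi'_w$, and of
trees of rational curves. Let $\lambda_x$ be the $D$-degree of the tree at $x$,
counted with multiplicities, and zero if there is no tree. The image of this
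tree joins $\phi'_w(x)$ to the limit of the points $\phi_t(x)$, $t\in T$. Each
common zero of the tuple $w$ is an isolated base point on $\Gamma\times T$. The
tree there is not contracted in $Z$, so it has degree at least one. This
applies to $p$. Let $j$ be the number of common zeros outside $I$. Only
finitely many values of $(\lambda_x)_{x\in I}$ and $j$ are possible, and we
take values that occur on a dense subset of $W_2$.

If $\lambda_x<1$, the tree is contracted in $Z$. This gives (b) for $W_2$. In
the situation of (c), the image of the tree contains a fixed point
$y_x\in Z^\circ$. If $\lambda_x<2$, exactly one of its components is not
contracted in $Z$. Then $\pi\phi'_w(x)\in\Lambda(y_x,\lambda_x)$, and (c)
follows from \eqref{eq:locus} and the monotonicity of $s$. If
$\lambda_x\geq2$, then (c) holds because $r\leq2r-1-\eta$.

Finally, let $W'\subset W_2$ be a component of the locus where the divisor of
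common zeros equals a fixed general one. This costs at most $j$ dimensions, and
$W'$ is a family satisfying (a), (b) and (c).

\smallskip
\emph{Step 2: every family satisfies $\dim W\leq r\,d(W)+s_p$ for every $p$.}
We use induction on $d(W)$. The claim is clear if $\dim W\leq\dim S_p$.
Otherwise Step~1 with $I=\{p\}$ and the induction hypothesis give
\[
\dim W\leq r\,d(W)+(s'_p-r\lambda_p)+\dim S_p+1 .
\]
The bracket is at most $-1$ if $S_p$ is good, by (c), and it is at most $0$ in
any case. This proves the claim. In particular
\begin{equation}\label{eq:excess}
\delta(W):=r\,d(W)-\dim W\geq-r .
\end{equation}

\smallskip
\emph{Step 3: if a member of $W$ meets $Z^\circ$ and $\dim W\geq ck$ for an
integer $k\geq0$, then $\delta(W)\geq\eta k-r$.} By \eqref{eq:excess} we may
assume $\eta=1/q$ and $k\geq1$. Choose a set $I$ of $k$ points that this member
maps into $Z^\circ$, and pass to a subfamily of codimension at most $rk$ on
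which their images are fixed. We shall repeatedly break the family and remove
points from $I$. Along the way we follow the quantity
\[
\Psi=\delta+\sum_{x\in I}(s_x-r)
\]
of the current family. At the start $\Psi\leq\delta(W)$. By \eqref{eq:excess},
we always have $\Psi\geq-r-r|I|$. By (a), breaking at $p$ changes $\Psi$ by at
most
\[
-(r-1)j+\bigl(\dim S_p+1-s_p+s'_p-r\lambda_p\bigr)
+\sum_{x\in I\setminus\{p\}}\bigl(s'_x-s_x-r\lambda_x\bigr).
\]
We charge each bracket to its point. By (b) and (c) the charges are bounded as
follows.
\begin{itemize}
\item A point $x\neq p$ is charged at most $0$. It is charged at most $-\eta$
if $S_x$ is a good point and $S'_x\neq S_x$.
\item The point $p$ is charged at most $-\eta$ if $S_p$ is good.
\item If $p$ is removed from $I$ directly after the breaking, then $s_p'$ has
to be replaced by $r$. The charge is then at most $1$ if $S_p$ is good, and at
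most $0$ if $S_p$ is bad.
\end{itemize}

Treat the points of $I$ in turn. At $p$, keep breaking until one breaking has
been made with $S_p$ bad, or until $q+2$ breakings have been made. Then remove
$p$. If $S_p$ was bad at the last breaking, then at some earlier time it was a
good point and was changed. So the total charge of $p$ is at most $-\eta$.
Otherwise the total charge is at most $-(q+1)\eta+1=-\eta$.

Suppose that the sum of the integers $j$ reaches $(r+1)k$ during this process.
Then $-r-rk\leq\Psi\leq\delta(W)-(r+1)k$, and we are done. If it does not, the
dimension of the family never drops below
\[
ck-rk-(q+2)(r+1)k-(r+1)k=(r+2)k>r .
\]
So all the breakings are possible. At the end $I$ is empty and
$-r\leq\Psi\leq\delta(W)-\eta k$.

\smallskip
\emph{Step 4: conclusion.} By Step~3, every family with a member meeting
$Z^\circ$ satisfies
\[
(1+\eta/c)\dim W\leq r\,d(W)+r+1 .
\]
Let $g$ be the geometric genus of $C_0$. Compose the normalisation of $C_0$
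with a Frobenius morphism of degree $a$. The resulting map lies in a family
with $d(W)=aD\cdot C_0$ and
\[
\dim W\geq-aK_{\hat Z}\cdot C_0+r(1-g)-g ,
\]
where the last term accounts for fixing $\cL$. Letting $a\to\infty$ gives
\eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:short}
Let $Z$, $\cQ$ and $\hat Z$ be as above, but allow any dimension $r\geq1$.
\begin{enumerate}
\item The deformations of a free short curve $C$ through a general point sweep
out a set of dimension $-K_{\hat Z}\cdot C-1$. If $-K_{\hat Z}\cdot C\geq r+1$,
then $Z\simeq\PP^r$ and its general lines are short.
\item If $K_{\hat Z}+rD$ is not pseudoeffective, then $Z\simeq\PP^r$ and its
general lines are short.
\item If $r\geq2$ and $K_{\hat Z}+rD$ is not big, there is a free short curve
$C$ with $-K_{\hat Z}\cdot C\geq rD\cdot C$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:ample}(4), the closure of the family of deformations of $C$
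in the Chow variety of $Z$ has only irreducible and reduced members. By Mori's
bend-and-break, only finitely many of them pass through two distinct points.
Those through a general point depend on $-K_{\hat Z}\cdot C-2$ parameters,
which gives the dimension in (1). If $-K_{\hat Z}\cdot C\geq r+1$, they cover
$Z$, and a general one avoids any given subset of codimension two. It thus lies
in the open set over which $\pi$ is an isomorphism, so the family is maximal.
Theorem~\ref{thm:CMSB} now gives (1).

Statement (2) is clear for $r=1$. For $r\geq2$, Proposition~\ref{prop:bb} with
$\eta=0$ gives a free short curve with $-K_{\hat Z}\cdot C>rD\cdot C\geq r$,
and (1) applies. Statement (3) is the case $\eta=1/q$.
\end{proof}

\subsection{Fibrations by projective spaces}

\begin{defn}[linear fibration]
A dominant rational map $X\dashrightarrow Y$ with $0<\dim Y<n$ is a
\emph{linear fibration} if the closure of a general fibre has normalisation
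$\PP^r$, and the general lines of this $\PP^r$ are short for some fixed ample
sheaf on $X$.
\end{defn}

The following is a variant of results of H\"oring and Novelli \cite{HN13} and
of Araujo and Druel \cite[Proposition 4.10]{AD14}. We have no line bundle of
degree one on the lines, so we include a proof.

\begin{lem}\label{lem:bundle}
Let $X\dashrightarrow Y$ be a linear fibration. After replacing $Y$ by a smooth
projective model, it is induced by a birational morphism $e\colon U\to X$ and a
smooth projective morphism $U\to Y$ with all fibres $U_y\simeq\PP^r$. Moreover,
$e$ maps every line in every fibre birationally onto its image.
\end{lem}

\begin{proof}
A branchvariety of $X$ is a reduced projective scheme with a finite morphism to
$X$. Those with fixed numerical invariants form a proper algebraic stack with
finite stabilisers \cite[Theorem 0.4]{AK10}. Let $\mathcal Y$ be the closure of
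the locus of normalised general fibres in this stack.

Each point of $\mathcal Y$ is the fibre $Z_0$ of a flat family
$\mathcal Z\to T$, finite over $X\times T$, where $(T,0)$ is a smooth affine
curve and the other fibres are normalised general fibres. We shrink $T$ around
$0$ when needed. By Tsen's theorem we may assume that $\mathcal Z$ is
$\PP^r\times(T\setminus0)$ over $T\setminus0$. As $Z_0$ is reduced,
$\mathcal Z$ is normal. By Lemma~\ref{lem:ample}(4), every limit
$\ell\subset Z_0$ of lines is irreducible and reduced, and maps birationally
onto its image in $X$. Any two points of $Z_0$ lie on such a limit, so $Z_0$ is
irreducible.

Let $L$ be the closure in $\mathcal Z$ of a constant hyperplane. Since $Z_0$ is
a principal prime divisor, a positive multiple of $L$ is linearly equivalent to
$H$. So $L$ is $\QQ$-Cartier and ample, and $L\cdot\ell=1$. A basis of the free
module $H^0(\mathcal Z,L)$ defines a birational map
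$\varphi\colon\mathcal Z\dashrightarrow\PP^r\times T$. No non-trivial constant
combination of the basis vanishes along $Z_0$, so $\varphi(Z_0)$ spans $\PP^r$.

Suppose that $\ell$ is neither contained in the base locus nor contracted by
$\varphi$, and intersect it with a general member of the linear system. The
points outside the base locus contribute at least $\deg\varphi(\ell)$ to
$L\cdot\ell=1$, and every base point on $\ell$ contributes a positive amount.
Hence $\varphi(\ell)$ is a line and $\ell$ contains no base point. It follows
that the closure of $\varphi(Z_0)$ contains the line through two general points
of it, so it is $\PP^r$. Then no curve through a general point $z\in Z_0$ is
contracted. As the limits of lines through $z$ cover $Z_0$, there are no base
points at all. So $\varphi$ is a finite birational morphism, hence an
isomorphism. Thus $Z_0\simeq\PP^r$, and all its lines map birationally.

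Next we note:
\begin{equation}\label{eq:noaut}
\begin{gathered}
\text{an automorphism of a linear subspace of }Z_0\\
\text{that commutes with the map to }X\text{ is trivial.}
\end{gathered}
\end{equation}
Indeed it has finite order, so it is diagonalisable. If it were non-trivial, it
would act non-trivially on an invariant line, and this line would not map
birationally.

Therefore $\mathcal Y$ is a proper algebraic space, birational to $Y$. Pull its
universal family back to a smooth projective model.
\end{proof}

For the rest of this subsection we fix such a model $e\colon U\to X$, and let
$\cF\subset\cT_X$ be the foliation of rank $r$ given by the fibres. Thus
$K_\cF=e_*K_{U/Y}$.

\begin{lem}\label{lem:vertex}
If some point $v\in X$ lies on $e(U_y)$ for all $y\in Y$, then $X$ is a cone.
\end{lem}

\begin{proof}
We first find a section of $U\to Y$ that is contracted to $v$. The map
$e^{-1}(v)\to Y$ is finite and surjective. So such a section exists for
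$U'=U\times_YY'$, where $Y'\to Y$ is a normal finite Galois cover with group
$G$. Let $\sigma_1,\dots,\sigma_m$ be its conjugates. Having a section, $U'$ is
of the form $\PP(\cV)$, and $\sigma_i$ corresponds to a quotient $\cV\to M_i$.
We may assume $M_1=\cO$. Since $H$ is trivial on every $\sigma_i$, it pulls
back to $\cO(h)$ for some $h>0$, and $M_i^h\simeq\cO$. Enlarging $Y'$, we may
assume that all $M_i$ are trivial.

The bundle $\cV$ is nef, so every non-zero map $\cV\to\cO$ is surjective. Hence
the fibrewise span of the $\sigma_i$ is a trivial subbundle
$\PP^k\times Y'\subset U'$, in which the $\sigma_i$ are constant. Its map to
$X$ factors through $\PP^k$. Each element of $G$ acts on this subbundle through
a morphism $Y'\to\mathrm{PGL}_{k+1}$. This morphism is constant, and it is
trivial by \eqref{eq:noaut}. So $\sigma_1$ descends to $Y$.

The lines in the fibres that meet this section form a $\PP^1$-bundle
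$\PP(\cW)\to Y_1$ over a projective manifold. It maps birationally to $X$ and
has a section contracted to $v$, which we may take to be given by
\[
0\to N\to\cW\to\cO\to0 .
\]
Again $H$ pulls back to $\cO(h)$. A section of $H$ that does not vanish at $v$
splits $S^h\cW\to\cO$. Contracting it $h-1$ times with $\cW\to\cO$ splits the
sequence. Therefore
\[
X=\Proj\bigoplus_{j\geq0}H^0(Y_1,S^j\cW)=\Proj R(Y_1,N)[t],
\]
and $N$ is semiample. Let $\rho\colon Y_1\to Y_0=\Proj R(Y_1,N)$ be the
associated fibration.

It remains to descend $N$ to $Y_0$. For $y\in Y_1$, consider the semigroup of
those $i$ for which $N^i$ has a section that does not vanish at $y$. In
coordinates $(t:u)$, the line over $y$ is mapped to $X$ by the monomials
$t^{j-i}u^i$ with $i$ in this semigroup. The map is birational onto its image,
so the semigroup contains two consecutive integers. The ratio of two
corresponding sections trivialises $N$ over a neighbourhood of $\rho(y)$. Hence
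$N=\rho^*A$ for an ample line bundle $A$, and $X=\Proj R(Y_0,A)[t]$.
\end{proof}

For a morphism $\Gamma\to Y$ from a smooth projective curve, write
$P=U\times_Y\Gamma=\PP(\cV)$.

\begin{cor}\label{cor:finite}
If $X$ is not a cone and $\Gamma$ passes through $n+1$ general points of $Y$,
then $P\to X$ is finite.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:vertex}, the tuples $(v,y_0,\dots,y_n)$ with
$v\in e(U_{y_i})$ for all $i$ form a set of dimension at most
$n+(n+1)(\dim Y-1)<(n+1)\dim Y$. So the images of $n+1$ general fibres have no
common point. But a contracted curve in $P$ would meet every fibre.
\end{proof}

Let $\mu_-$ and $\mu_+$ be the minimal and maximal slope of $\cV$. Let $\xi$ be
the tautological class on $P$, $\mathfrak f$ the class of a fibre, and $\ell$
the class of a line in a fibre. Let $\gamma_t$ be the curve class with
$\mathfrak f\cdot\gamma_t=1$ and $\xi\cdot\gamma_t=t$. The nef cone of $P$ is
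spanned by $\mathfrak f$ and $\xi-\mu_-\mathfrak f$, and the pseudoeffective
cone by $\mathfrak f$ and $\xi-\mu_+\mathfrak f$ (see \cite{Ful11}). Every
curve dominating $\Gamma$ has class proportional to some $\gamma_t$. The
infimum of these $t$ is thus $\mu_-$, and for curves in covering families it is
$\mu_+$.

\begin{lem}\label{lem:ruled}
Let $\cQ$ be any ample sheaf of positive rank on $X$. Let $\sigma\subset P$ be
a curve that dominates $\Gamma$ and whose image meets $X_\cQ$.
\begin{enumerate}
\item Suppose that $\sigma$ and $\sigma_0$ are sections with
$\sigma\equiv\sigma_0+k\ell$ and $k\geq0$. Then $D_U\cdot\sigma\geq k+\mu$,
where $\mu$ is the slope of some locally free quotient of the pull-back of
$\cQ$ to $\sigma_0$.
\item If the class of $\sigma$ is proportional to $\gamma_t$, then
\[
(K_{U/Y}+rD_U)\cdot\gamma_t\geq\mu_+-t+r\eps H\cdot\gamma_{\mu_-}.
\]
\end{enumerate}
\end{lem}

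\begin{proof}
(1) Choose a $\PP^1$-subbundle $S\subset P$ containing both sections.
Lemma~\ref{lem:ample}(3) for $S\to U$ gives
\[
D_U\cdot\sigma\geq D_S\cdot\sigma=D_S\cdot\sigma_0+kD_S\cdot\ell ,
\]
and $D_S\cdot\ell\geq1$ by Lemma~\ref{lem:ample}(1). The sheaf $\cQ_S$ is
locally free outside finitely many points. Let $\hat S\to S$ be a sequence of
blow-ups with $\cQ_{\hat S}$ locally free, and let $\hat\sigma_0$ be the strict
transform of $\sigma_0$. Lemma~\ref{lem:ample}(3) gives
$D_S\cdot\sigma_0\geq D_{\hat S}\cdot\hat\sigma_0$, which is the slope of
$\cQ_{\hat S}|_{\hat\sigma_0}$.

(2) Choose a curve $\sigma_0$ with class proportional to $\gamma_{t_0}$, where
$t_0\leq t$ is arbitrarily close to $\mu_-$. After a finite base change both
curves give sections. By (1) and Lemma~\ref{lem:ample}(1),
$D_U\cdot\gamma_t\geq t-t_0+\eps H\cdot\gamma_{t_0}$. In the limit,
\[
D_U\cdot\gamma_t\geq t-\mu_-+\eps H\cdot\gamma_{\mu_-}.
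\]
Combine this with
$K_{U/Y}\cdot\gamma_t=\deg\cV-(r+1)t\geq\mu_++r\mu_--(r+1)t$.
\end{proof}

We call the linear fibration \emph{regular} if no $e$-exceptional divisor
dominates $Y$.

\begin{prop}\label{prop:sign}
Suppose that $X$ is not a cone, and let $\cE$ be any ample sheaf of positive
rank. Then $\mu_\alpha(\cF)<\mu^{\min}_\alpha(\cE)$ holds
\begin{enumerate}
\item for every interior class $\alpha$, if the linear fibration is not
regular;
\item for some interior class $\alpha$, if it is regular.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eps$ for $\cE$, so that it works for all quotients of $\cE$.

(1) Let $\cQ$ be a non-zero torsion-free quotient of $\cE$. Let $B$ be an
$e$-exceptional prime divisor of degree $b>0$ on the fibres, and put
$N=K_{U/Y}+rD_U+B/b$. Then $N\cdot\ell\geq-(r+1)+r+1=0$.

Let $\Gamma$ be the normalisation of a curve in $U$ that lies neither in a
fibre nor in $B$, and whose image meets $X_\cQ$. It defines a section of
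$P=U\times_Y\Gamma$, of some class $\gamma_t$. As $B|_P$ is effective, we have
$B\cdot\gamma_t\geq b(t-\mu_+)$. So Lemma~\ref{lem:ruled}(2) gives
\[
N\cdot\Gamma\geq r\eps H\cdot\gamma_{\mu_-}\geq0 .
\]
Hence $N$ is pseudoeffective. Now take for $\Gamma$ a general complete
intersection curve of high degree in $X$ through $n+1$ general points. By
Corollary~\ref{cor:finite}, $H$ is ample on $P$, so $N\cdot H^{n-1}>0$. By
\eqref{eq:interior}, $(K_\cF+rD_X)\cdot\alpha=N\cdot\alpha>0$. This says that
$\mu_\alpha(\cF)<\mu_\alpha(\cQ)$.

(2) It suffices to find a movable class with the required property. Indeed
$\mu^{\min}_\alpha$ is superadditive in $\alpha$, so we can then add a small
interior class. Suppose that there is none, and let $m\geq1$. In $N^1(U)$
consider the convex hull of the classes $-K_{U/Y}/r-D_U+H/m$, where $\cQ$ runs
through the non-zero torsion-free quotients of $\cE$. Add to it the span of the
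$e$-exceptional divisors. The resulting convex set meets the big cone. If it
did not, a separating hyperplane would give a movable class $\alpha\neq0$ on
$X$ with $\mu_\alpha(\cF)+H\cdot\alpha/m\leq\mu^{\min}_\alpha(\cE)$.

So there are quotients $\cQ_i$ of rank $q_i$, with slope divisors $D_i$, and
rational numbers $t_i>0$ with sum one, such that
\[
-K_\cF/r-\textstyle\sum_it_iD_{i,X}+H/m
\]
is $\QQ$-linearly equivalent to an effective divisor on $X$. We claim that the
same holds on $U$ for
\[
G_m=-K_{U/Y}/r-\textstyle\sum_it_iD_{i,U}+H/m .
\]
Let $\cN$ be the image of $\bigwedge^r\Omega_X\to\cO_X(K_\cF)$. It agrees with
$\cO_X(K_\cF)$ in codimension one. For sufficiently divisible $a$ we thus have
a non-zero map
\[
\cN^{\otimes a/r}\otimes\bigotimes_i
\bigl(\textstyle\bigwedge^{q_i}\cQ_i\bigr)^{\otimes at_i/q_i}
\longrightarrow\cO_X(aH/m).
\]
Modulo torsion, $e^*\cN$ is the image of
$e^*\bigwedge^r\Omega_X\to\cO_U(K_{U/Y})$. This map is surjective wherever $e$
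is immersive along the fibre. The locus where this fails contains no fibre,
because $e$ is finite on fibres. It contains no divisor dominating $Y$, by
regularity. So it has codimension at least two. Pulling the displayed map back
to $U$ and taking double duals proves the claim.

Now choose $\Gamma\to Y$ through $n+1$ very general points. Then $H$ is ample
on $P$, every $G_m|_P$ is $\QQ$-effective, and the image of $P$ meets
$X_{\cQ_i}$ for each of the countably many quotients that occur. Apply
Lemma~\ref{lem:ruled}(2) to covering families of curves with $t\to\mu_+$. We
obtain
\[
0\leq G_m\cdot\gamma_{\mu_+}\leq-\eps H\cdot\gamma_{\mu_-}
+H\cdot\gamma_{\mu_+}/m .
\]
Since $H\cdot\gamma_{\mu_-}>0$, this is false for large $m$.
\end{proof}

\begin{lem}\label{lem:nested}
If $\cF'\subset\cF$ are the foliations of two regular linear fibrations, then
$\cF'=\cF$.
\end{lem}

\begin{proof}
Let $e'\colon U'\to X$ and $U'\to Y'$ be the model for $\cF'$. Both $e$ and
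$e'$ are isomorphisms over the complement of a closed set of codimension at
least two in $X$. By regularity, the preimage of this set meets a general fibre
of $U'\to Y'$ in codimension at least two, so a general line avoids it. This
line lifts to a complete curve in a general fibre $U_y\simeq\PP^r$. The
rational map $U_y\dashrightarrow Y'$ is defined along this curve and contracts
it. Every hypersurface in $\PP^r$ meets the curve, so the map is constant.
Hence $\cF\subset\cF'$.
\end{proof}

\subsection{Quadrics}

The next proposition handles the case $\cF=\cT_X$. To split $\cQ$ we lift
rational curves to its projectivisation, a device from \cite{AW01}.

\begin{prop}\label{prop:quadric}
Let $X$ be rationally connected of dimension $n\geq2$, and let $\cQ$ be an
ample sheaf of rank $q>0$. If $(K_X+nD_X)\cdot\alpha\leq0$ for an interior
class $\alpha$, then $X$ is a cone or a smooth quadric.
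\end{prop}

\begin{proof}
Assume that $X$ is not a cone, so in particular not $\PP^n$. Let $\hat X$ be an
adapted resolution. By Corollary~\ref{cor:short}(2), $K_{\hat X}+nD$ is
pseudoeffective. So \eqref{eq:interior} gives
\begin{equation}\label{eq:zero}
(K_{\hat X}+nD)\cdot H^{n-1}=0 .
\end{equation}
By Corollary~\ref{cor:short}(3) and (1), there is a free curve $C$ with
$D\cdot C=1$ and $-K_{\hat X}\cdot C=n$.

Consider the deformations of $C$ on the model $X'$, where $D$ is ample. Every
limit has a component that is not contracted in $X$, and this component has
$D$-degree at least one. So the family is unsplit, and $\cQ_{X'}$ pulls back to
$\cO(1)^{\oplus q}$ on the normalisation of every member. By
\cite[IV.4.16]{Kol96} there is a proper fibration of a dense open subset of
$X'$ whose fibres are the classes of points connected by chains of these
curves. By Corollary~\ref{cor:short}(1), its base has dimension at most one.

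\smallskip
\emph{Case 1: the base is a curve.} A general fibre in $\hat X$ has dimension
$n-1$ and contains a free short curve of anticanonical degree $n$. By
Corollary~\ref{cor:short}(1) we have a linear fibration
$X\dashrightarrow\PP^1$. By Corollary~\ref{cor:finite}, the birational morphism
$e$ is finite. Hence
\[
X=U=\PP\bigl(\cO(a_1)\oplus\dots\oplus\cO(a_n)\bigr),
\qquad 0=a_1\leq\dots\leq a_n ,
\]
and $K_X+nD_X\equiv0$ by pseudoeffectivity and \eqref{eq:zero}. Apply
Lemma~\ref{lem:ruled}(1) to a general section $\sigma$ of class $\gamma_{a_n}$
and a section $\sigma_0$ of class $\gamma_0$. As $\sigma_0$ is a rational curve
in $X$, we get
\[
n(a_n+1)\leq nD_X\cdot\sigma=-K_X\cdot\sigma=na_n+2-\textstyle\sum_ia_i .
\]
So $n=2$ and $X=\PP^1\times\PP^1$.

\smallskip
\emph{Case 2: the base is a point.} Let $\xi$ be the tautological class on
$\PP(\cQ_{X'})$. The quotients $\cO(1)^{\oplus q}\to\cO(1)$ lift our curves to
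an unsplit covering family on $\PP(\cQ_{X'})$, on which $\xi-D$ has degree
zero. Let $G$ be a general fibre of the corresponding fibration. Every chain on
$X'$ can be lifted through any point above it, so $G$ surjects onto $X'$. By
\cite[IV.3.13.3]{Kol96}, all curves in $G$ are numerically proportional in
$\PP(\cQ_{X'})$ to the lifted curves. So $\xi\equiv D$ on $G$.

Take such fibres $G_1,\dots,G_q$ through $q$ general points above a general
point of $X'$. Each $G_i\to X'$ is smooth at the chosen point. So a component
$X_1$ of $G_1\times_{X'}\dots\times_{X'}G_q$ through the resulting point
surjects onto $X'$. On $X_1$ we get a generically bijective map
$\cQ_{X'}|_{X_1}\to L_1\oplus\dots\oplus L_q$, with line bundles $L_i\equiv D$.
Its determinant is a non-zero section of a numerically trivial line bundle, so
the map is an isomorphism.

It follows that $\sEnd\cQ_{\hat X}$ is numerically flat. By
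\cite[Theorem 1.18]{DPS94} it is an iterated extension of flat bundles. As
$\hat X$ is simply connected and $H^1(\hat X,\cO)=0$, it is trivial. Its global
sections descend to $X'$ and form a full matrix algebra. Hence
$\cQ_{X'}\simeq L^{\oplus q}$ for an ample line bundle $L\equiv D$ on $X'$.

We finish with the usual Hilbert polynomial argument. Put $d=L^n$ and
$\chi(t)=\chi(\hat X,K_{\hat X}+tL)$. By Kawamata--Viehweg vanishing,
$\chi(t)=h^0(K_{\hat X}+tL)$ for $t\geq1$. So \eqref{eq:zero} gives
$\chi(1)=\dots=\chi(n-1)=0$. It also gives $\chi(n)\leq1$, since every member
of $|K_{\hat X}+nL|$ is exceptional over $X$. With $\chi(0)=(-1)^n$ we find
\[
\chi(t)=\frac{(t-1)\cdots(t-n+1)(dt-n)}{n!}.
\]
Thus $d-1=\chi(n)\leq1$. Comparing the coefficient of $t^{n-1}$ with
Riemann--Roch gives
\[
0\leq(K_{\hat X}+nL)\cdot L^{n-1}=d-2 .
\]
So $d=2$, and $K_{\hat X}+nL$ is linearly equivalent to an effective divisor
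that is exceptional over $X'$. Hence $K_{X'}\sim-nL$ and $X'$ has canonical
singularities. By vanishing and duality, $h^0(X',L)=(-1)^n\chi(-1)=n+2$. So
$(X',L)$ has $\Delta$-genus zero. By \cite{Fuj75}, $L$ is then very ample, and
$X'$ is a quadric. On a normal quadric every nef and big line bundle is ample.
So $X'\to X$ is finite, hence an isomorphism.
\end{proof}

\subsection{Conclusion}

We now link the slope inequality to the two cases studied above. The argument
follows \cite{Hor14} and \cite{AD14}.

\begin{lem}\label{lem:leaves}
Let $\alpha$ be an interior class and $\cF\subset\cT_X$ the maximal
destabilising subsheaf. Let $\cQ$ be a non-zero torsion-free ample sheaf with
$\mu_\alpha(\cQ)\leq\mu_\alpha(\cF)$. Then either $\cF=\cT_X$ and $X$ is
rationally connected, or $\cF$ is given by a linear fibration whose general
lines are short for $\cQ$.
\end{lem}

\begin{proof}
We have $\mu_\alpha(\cF)\geq D\cdot\alpha\geq\eps H\cdot\alpha>0$. By
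Theorem~\ref{thm:CP}(1), $\cF$ is given by a fibration $f\colon\hat X\to Y$
with rationally connected general fibres, where $\hat X$ is a suitable adapted
resolution. Let $r$ be the rank of $\cF$, and assume $\dim Y>0$. A very general
fibre $\hat Z$ is an adapted resolution of the normalisation of its image in
$X$. By Corollary~\ref{cor:short}(2), it suffices to show that $K_{\hat Z}+rD$
is not pseudoeffective.

Suppose that it is. As $D$ is nef and big, we can write
$rD\sim_\QQ\Delta+f^*A$, where $(\hat X,\Delta)$ is klt and $A$ is a small
ample $\QQ$-divisor on $Y$. Theorem~\ref{thm:CP}(2) and \eqref{eq:interior}
give
\[
(K_\cF+rD_X)\cdot\alpha\geq f^*A\cdot\alpha>0 .
\]
This contradicts $\mu_\alpha(\cQ)\leq\mu_\alpha(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=1$, then $\deg\cT_X>0$ and $X=\PP^1$. Let $n\geq2$, and suppose that $X$
is neither a cone nor a smooth quadric. For an interior class $\alpha$, let
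$\cF_\alpha\subset\cT_X$ be the maximal destabilising subsheaf. Apply
Lemma~\ref{lem:leaves} to a quotient $\cQ$ of $\cE$ of minimal slope.
Proposition~\ref{prop:quadric} excludes $\cF_\alpha=\cT_X$, so $\cF_\alpha$ is
given by a linear fibration. By Proposition~\ref{prop:sign}(1), this fibration
is regular.

The function $\beta\mapsto\mu_\beta^{\max}(\cT_X/\cF_\alpha)$ is convex, hence
continuous on the set of interior classes. For $\beta$ near $\alpha$ we
therefore have
\[
\mu_\beta(\cF_\beta)\geq\mu_\beta(\cF_\alpha)
>\mu_\beta^{\max}(\cT_X/\cF_\alpha).
\]
As $\cF_\beta$ is $\beta$-semistable, this gives $\cF_\beta\subset\cF_\alpha$,
and the two are equal by Lemma~\ref{lem:nested}. The set of interior classes is
connected, so $\cF=\cF_\alpha$ is independent of $\alpha$. Then
$\mu_\alpha(\cF)\geq\mu_\alpha^{\min}(\cE)$ for every interior $\alpha$, which
contradicts Proposition~\ref{prop:sign}(2).
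\end{proof}

\begin{proof}[Proof of the Main Theorem]
On a cone, $\partial/\partial t$ defines a non-zero map $\cO(1)\to\cT_X$. On a
smooth quadric, the quadratic form defines a non-zero map
$\cO(2)\to S^2\cT_X$. Taking powers, we see that (1) implies (2) and (3) with
$\cE=\cO(1)$.

Conversely, each of (2) and (3) gives non-zero maps
$\cE^{\otimes i}\to(\cT_X^{\otimes i})^{**}(jH)$ with $j/i\geq0$ arbitrarily
small. So $\cE$ has positive rank, and for every movable class $\alpha$
\[
i\,\mu_\alpha^{\min}(\cE)\leq i\,\mu^{\max}_\alpha(\cT_X)+jH\cdot\alpha .
\]
Hence Theorem~\ref{thm:main} applies and gives (1).
\end{proof}

\begin{proof}[Proof of Corollary A]
We have just seen that the listed pairs have the stated property. Conversely,
the Main Theorem determines $X$, and it remains to identify $L$. This is clear
for $n=1$. For $n\geq2$, apply Lemma~\ref{lem:leaves} to $\cQ=L$, together with
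Corollary~\ref{cor:short}(3) if $\cF=\cT_X$. We obtain a short curve, that is,
a curve of $L$-degree one.

The Picard group of a cone is generated by $\cO(1)$, because the pull-back of a
line bundle to $\PP(\cO_Y\oplus A)$ is trivial on the contracted section. The
Picard group of a smooth quadric of dimension at least three is also generated
by $\cO(1)$. In these cases $L\simeq\cO(1)$. On $\PP^1\times\PP^1$, the slope
inequality for the sum of the two rulings gives $L\simeq\cO(1,1)$. Finally, a
smooth cone is a projective space by Wahl's theorem.
\end{proof}

\begin{proof}[Proof of Corollary B]
The tangent sheaf of a cone contains $\cO(1)$. Conversely, if $\cT_X$ contains
a non-zero ample subsheaf, then $X$ is a cone or a smooth quadric by the Main
Theorem. In the smooth case $X$ is a projective space by \cite{Liu19}, and so
again a cone.
\end{proof}

\begin{thebibliography}{CMSB02}

\bibitem[AD14]{AD14} C. Araujo and S. Druel, \emph{On codimension 1 del Pezzo
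foliations on varieties with mild singularities}, Math. Ann. \textbf{360}
(2014), 769--798.

\bibitem[ADK08]{ADK08} C. Araujo, S. Druel and S. J. Kov\'acs,
\emph{Cohomological characterizations of projective spaces and hyperquadrics},
Invent. Math. \textbf{174} (2008), 233--253.

\bibitem[AK10]{AK10} V. Alexeev and A. Knutson, \emph{Complete moduli spaces of
branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71.

\bibitem[AW01]{AW01} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds
whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146}
(2001), 209--217.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un and
T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold
and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22}
(2013), 201--248.

\bibitem[CMSB02]{CMSB02} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron,
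\emph{Characterizations of projective space and applications to complex
symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[CP19]{CP19} F. Campana and M. P\u{a}un, \emph{Foliations with positive
slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[DP13]{DP13} S. Druel and M. Paris, \emph{Characterizations of
projective spaces and hyperquadrics}, Asian J. Math. \textbf{17} (2013),
583--595.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell and M. Schneider,
\emph{Compact complex manifolds with numerically effective tangent bundles},
J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Dru17]{Dru17} S. Druel, \emph{On foliations with nef anti-canonical
bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Fuj75]{Fuj75} T. Fujita, \emph{On the structure of polarized varieties
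with $\Delta$-genera zero}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{22} (1975), 103--115.

\bibitem[Ful11]{Ful11} M. Fulger, \emph{The cones of effective cycles on
projective bundles over curves}, Math. Z. \textbf{269} (2011), 449--459.

\bibitem[Gho26]{Gho26} S. Ghosh, \emph{Kov\'acs' conjecture on characterization
of projective space and hyperquadrics}, arXiv:2601.10055.

\bibitem[GK26]{GK26} S. Ghosh and S. J. Kov\'acs, \emph{Characterizations of
products of projective spaces and quadrics}, arXiv:2611.16529.

\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus and T. Peternell, \emph{Movable
curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[HN13]{HN13} A. H\"oring and C. Novelli, \emph{Mori contractions of
maximal length}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 215--228.

\bibitem[H\"or14]{Hor14} A. H\"oring, \emph{Twisted cotangent sheaves and a
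Kobayashi--Ochiai theorem for foliations}, Ann. Inst. Fourier \textbf{64}
(2014), 2465--2480.

\bibitem[HP19]{HP19} A. H\"oring and T. Peternell, \emph{Algebraic
integrability of foliations with numerically trivial canonical bundle}, Invent.
Math. \textbf{216} (2019), 395--419.

\bibitem[JLR25]{JLR25} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Optimal
bounds in Bend-and-Break}, arXiv:2509.08065.

\bibitem[JLR26]{JLR26} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Finding
large families of rational curves through Bend-and-Break}, arXiv:2608.27696.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[Liu19]{Liu19} J. Liu, \emph{Characterization of projective spaces and
$\PP^r$-bundles as ample divisors}, Nagoya Math. J. \textbf{233} (2019),
155--169.

\bibitem[MM86]{MM86} Y. Miyaoka and S. Mori, \emph{A numerical criterion for
uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

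\bibitem[Mor79]{Mor79} S. Mori, \emph{Projective manifolds with ample tangent
bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[Sha20]{Sha20} F. Shao, \emph{On pseudoeffective thresholds and
cohomology of twisted symmetric tensor fields on irreducible Hermitian
symmetric spaces}, arXiv:2012.11315.

\bibitem[Sie17]{Sie17} P. Sieder, \emph{Varieties with ample tangent sheaves},
arXiv:1704.00218.

\bibitem[Wah83]{Wah83} J. M. Wahl, \emph{A cohomological characterization of
$\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
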